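\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\lin}{\mathcal L}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\WW}{\mathbb W}
\newcommand{\SC}{\mathbb{SC}}
\newcommand{\SP}{\mathbb{SP}}
\newcommand{\EGP}{\mathbb{EGP}}
\newcommand{\rD}{\overline\Delta}
\newcommand{\jn}{\mathbin{\downarrow}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Dom}{Dom}

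\begin{document}

\title[Coactions of finite topologies]{Coactions of finite topologies and an internal coproduct on extended generalized permutahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the coactions of finite topologies, endowed with the internal coproduct of Fauvet, Foissy and Manchon, which are compatible with a given connected bialgebra in species. In characteristic zero, such a coaction exists if and only if the bialgebra is commutative. We then extend the internal coproduct itself, with its counit and its cointeraction property, to all extended Boolean functions, and in particular to extended generalized permutahedra. Finally, in characteristic zero, the linear extension morphism onto set compositions has a section preserving the product and both coproducts.
\end{abstract}

\maketitle

\section{Introduction}

The linear species $\TT$ of finite topologies is a commutative bialgebra, whose product $m$ is the disjoint union and whose coproduct $\Delta$ cuts a space along its open sets \cite{FMP}. Guided by the composition of moulds and by the case of rooted trees \cite{CEM}, F.~Fauvet, L.~Foissy and D.~Manchon \cite{FFM} gave it a second, internal coproduct $\Gamma$. Their main result is that $\Gamma$ is coassociative, counital and multiplicative, and cointeracts with $\Delta$. They also proved that linear extensions define a surjection $L$ onto the species $\SC$ of set compositions which preserves the three operations. Foissy later showed that $\SC$ is terminal among such objects \cite{Fo19}.

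Finite topologies can be seen as the cones among the extended generalized permutahedra, which form a bialgebra $\EGP$ by the work of M.~Aguiar and F.~Ardila \cite{AA}. G.~Fl\o ystad and Manchon \cite{FM24,FM26} asked whether the cointeraction extends to $\EGP$. By pairing each face of a polyhedron with its tangent cone, they obtained a coaction of cones on $\EGP$ which obeys the same compatibility identity as $\Gamma$. As they point out, this is not a cointeraction in the classical sense. Indeed the second tensor factor is always a cone, so their map is not a counital coproduct on $\EGP$. Obstructions to second coproducts of a combinatorial form are studied in \cite{Fo26a,Fo26b}.

The theorem of \cite{FFM} thus raises two questions: on which bialgebras does $(\TT,\Gamma)$ coact in this way, and to which bialgebras does $\Gamma$ extend as a true internal coproduct? We answer the first one completely, over any field. The coactions on a connected bialgebra are in bijection with the pairs made of a species of free commutative generators and of an \emph{arbitrary} map from these generators to an explicit species built on prime posets (Theorem \ref{classification}). In characteristic zero, every commutative connected bialgebra therefore has one, and series-parallel topologies are enough to write it (Corollary \ref{existence}).

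For the second question, we extend $\Gamma$ to an internal coproduct on all extended Boolean functions (Theorem \ref{extension}). It restricts to $\EGP$, where it gives a cointeraction in the classical sense which lifts the map of Fl\o ystad and Manchon. It also restricts to arbitrary families of subsets containing the empty set and the whole set, so that neither the union axiom nor the intersection axiom is needed in the theorem of \cite{FFM}. The new coproduct has negative coefficients. We show that on $\EGP$ this cannot be avoided if points are to be group-like, and that matroids have no internal coproduct at all. In the other direction, nonnegativity characterizes $\Gamma$ and the face coaction among all coactions. Lastly, $L$ is split exactly when the characteristic is zero (Theorem \ref{section}).

The proofs rest on one universal property (Proposition \ref{universal}), which combines two known tools. One is the projector of J.-L.~Loday and M.~Ronco for infinitesimal bialgebras \cite{LR}; the infinitesimal structure of finite topologies and the cofreeness of $\Delta$ are due to \cite{FMP}, see also \cite{Fo19}. The other is T.~Gallai's decomposition of posets \cite{Ga}. A triangular comparison between extraction-contraction and substitution of posets already occurs in \cite{FFM2}. The series-parallel case is close to the known relations between multibrace operations, algebras with two products and N-free posets \cite{LR,Fo11,Fo17}. A cofreeness theorem for the quotient of $\EGP$ by the valuation relations is proved in \cite{AS}; here no quotient is taken.

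Let us fix the conventions. The ground field $K$ is arbitrary unless otherwise stated. A \emph{bialgebra} is a bialgebra $\HH$ in linear species with $\HH_\emptyset=K$, that is, a connected Hopf monoid \cite{AM}. Maps between species commute with relabellings. For a set composition $C=(X_1,\ldots,X_k)$ of $X$, the iterated product and coproduct are written $m_C$ and $\Delta_C$. One has $\Delta_Cm_C=I$, so $m_C$ is injective. The \emph{tails} of $C$ are the sets $X_i\sqcup\cdots\sqcup X_k$ and $\emptyset$. The reduced coproduct is $\rD x=x'\otimes x''$, and $m^{1,3}(a\otimes b\otimes c\otimes d)=ac\otimes b\otimes d$.

We identify a topology $\T$ on $X$ with the quasi-order $\le_\T$ whose upper sets are the open sets. The partitions of $X$ into equivalence classes and into connected components are $\cl\T$ and $\cc\T$. We write $x<_\T y$ if $x\le_\T y$ and the classes of $x$ and $y$ differ. A topology is \emph{coarse} if it has a single class. For a partition $\pi$, the product $\E_\pi$ of the coarse topologies on its blocks is called \emph{group-like}. The external coproduct is
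$$\Delta(\T)=\sum_{Y\in\T}\T|_{X\setminus Y}\otimes\T|_Y .$$
A \emph{linear extension} of $\T$ is a set composition whose blocks are unions of classes, and in which $x<_\T y$ forces the block of $x$ to come strictly before that of $y$. They form a set $\lin_\T$, and their tails are exactly the open sets of $\T$.

\section{Quotients and substitution of topologies}

Let $\U,\T$ be topologies on $X$ such that $\le_\U$ implies $\le_\T$. The quasi-order of $\T/\U$ is the one generated by $\le_\T$ and $\ge_\U$. One says that $\U$ is \emph{admissible}, written $\U\lhd\T$, if $\U$ and $\T$ agree on each component of $\U$ and $\cl(\T/\U)=\cc\U$. We shall use the following results.

\begin{thm}[\cite{FFM}, Sections 2 and 3]\label{ffm}
The map $\Gamma(\T)=\sum_{\U\lhd\T}\U\otimes\T/\U$ is coassociative and multiplicative, and
$$(I\otimes\Delta)\Gamma=m^{1,3}(\Gamma\otimes\Gamma)\Delta .$$
Its counit $\varepsilon$ is the indicator function of the group-like topologies. Moreover:
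\begin{enumerate}
\item If $\U\lhd\T$, then $\cl\U=\cl\T$ and $\cc(\T/\U)=\cc\T$.
\item The only group-like $\U\lhd\T$ is $\E_{\cl\T}$, with quotient $\T$. The only $\U\lhd\T$ with group-like quotient is $\T$, with quotient $\E_{\cc\T}$.
\item The relation $\lhd$ is transitive. For $\U'\lhd\T$, the map $\U\mapsto\U/\U'$ is a bijection from $\{\U:\U'\lhd\U\lhd\T\}$ onto $\{\cS:\cS\lhd\T/\U'\}$, and $(\T/\U')/(\U/\U')=\T/\U$.
\end{enumerate}
\end{thm}

Let $\A$ be a topology with classes $X_1,\ldots,X_k$, and let $\T_i$ be a topology on $X_i$. In the \emph{substitution} $\A[\T_1,\ldots,\T_k]$, one has $x\le y$ if $x<_\A y$ or if $x\le_{\T_i}y$ for some $i$. For $\A$ group-like this is the product. For the chain $X_1<\cdots<X_k$ it is the \emph{joint} $\T_1\jn\cdots\jn\T_k$.

A topology is \emph{prime} if it has at least three classes and can be written $\A[\T_1,\ldots,\T_k]$ only with $k=1$ or with all the $\T_i$ coarse. The smallest example is the four-element poset in the shape of an N. An \emph{inflated prime} is a topology obtained by substituting group-like topologies into a prime one.

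\begin{lem}\label{gallai}
A topology on a nonempty set is of exactly one of the following four types: coarse; disconnected; a joint of two topologies on nonempty sets; of the form $\W[\U_1,\ldots,\U_l]$ with $\W$ an inflated prime and each $\U_j$ connected. In the last case, called prime type, the expression is unique.
\end{lem}

\begin{proof}
Gallai's theorem \cite{Ga}, applied to the poset of classes, is the same statement with ``$\cR[\T_1,\ldots,\T_k]$ with $\cR$ prime'' as the last case. One passes bijectively from this form to ours by splitting each $\T_i$ into its connected components.
\end{proof}

The \emph{series-parallel} topologies are those built from coarse ones by products and joints. They are stable under restriction, and none is of prime type. Their span is denoted by $\SP$.

\begin{lem}\label{sp}
If $\T$ is series-parallel and $\U\lhd\T$, then $\U$ and $\T/\U$ are series-parallel.
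\end{lem}

\begin{proof}
The topology $\U$ is a product of restrictions of $\T$. For $\T/\U$ we use induction on $|X|$. The coarse case is trivial, and the case of a product follows from the multiplicativity of $\Gamma$. Let $\T=\T_1\jn\T_2$, with $\T_i$ on $X_i\neq\emptyset$.

A class of $\T/\U$ contained in $X_2$ lies above all the classes meeting $X_1$. If there is such a class, $\T/\U$ is therefore a joint. The same holds if some class is contained in $X_1$. Otherwise all classes meet both $X_1$ and $X_2$, and $\T/\U$ is coarse. When $\T/\U$ is a joint, the identity of Theorem \ref{ffm} shows that its two factors are quotients of restrictions of $\T$ by admissible topologies, and the induction hypothesis applies to them.
\end{proof}

\section{Coactions of finite topologies}

\begin{defn}
A topological coaction on a bialgebra $\HH$ is a map $\delta:\HH_X\to\HH_X\otimes\TT_X$ such that
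\begin{gather}
(\delta\otimes I)\delta=(I\otimes\Gamma)\delta,\qquad (I\otimes\varepsilon)\delta=I,\label{C1}\\
\delta(xy)=\delta(x)\delta(y),\label{C2}\\
(I\otimes\Delta)\delta=m^{1,3}(\delta\otimes\delta)\Delta.\label{C3}
\end{gather}
An internal coproduct on $\HH$ is a coassociative map $\HH_X\to\HH_X\otimes\HH_X$ which has a multiplicative two-sided counit and satisfies \eqref{C2} and \eqref{C3}.
\end{defn}

The map $\Gamma$ is an example of both notions.

\subsection{Decorated topologies and markings}

Let $V$ be a species with $V_\emptyset=0$. For a partition $\pi$ put $V_\pi=\bigotimes_{B\in\pi}V_B$, and let
$$\TT(V)_X=\bigoplus_{\T\text{ on }X}V_{\cl\T}.$$
An element $v$ of the summand indexed by $\T$ is written $(v;\T)$. Products, joints, substitutions and $\Delta$ never split or merge classes, so they extend to $\TT(V)$, each class keeping its decoration. Thus $\TT(V)$ is a bialgebra. As a commutative algebra, it is freely generated by the span $\TT^c(V)$ of the connected decorated topologies. By Theorem \ref{ffm},
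$$\gamma(v;\T)=\sum_{\U\lhd\T}(v;\U)\otimes\T/\U$$
is a topological coaction on $\TT(V)$. Let $\WW(V)\subset\TT(V)$ be the span of the decorated inflated primes. All these constructions are functorial in $V$.

The four types of Lemma \ref{gallai} give, on nonempty sets, decompositions
\begin{equation}\label{types}
\TT(V)=V\oplus D\oplus J\oplus P,\qquad \TT^c(V)=V\oplus J\oplus P,
\end{equation}
with projections $\pr_V,\pr_D,\pr_J,\pr_P$. By the same lemma, substitution is an isomorphism
$$s:\WW(\TT^c(V))\longrightarrow P.$$

\begin{defn}
A marking of a commutative bialgebra $\HH$ is a pair $(Q,\theta)$, where:
\begin{itemize}
\item $Q\subset\HH$ is a subspecies of free generators: $Q_\emptyset=0$, and the product $\bigoplus_\pi Q_\pi\to\HH_X$ is bijective, the sum being over the partitions of $X$;
\item $\theta:Q\to\WW(Q)$ is any morphism of species.
\end{itemize}
A marked morphism $(\HH',Q',\theta')\to(\HH,Q,\theta)$ is a bialgebra morphism $g$ such that $g(Q')\subset Q$ and $\theta g=\WW(g)\theta'$ on $Q'$.
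\end{defn}

Given $Q$, we view $\TT(Q)_X$ as a subspace of $\HH_X\otimes\TT_X$ by multiplying the decorations. Then $\gamma$ becomes $I\otimes\Gamma$. On this subspace, $I\otimes\Delta_{S,Y}$ is the coproduct $\Delta_{S,Y}$ of $\TT(Q)$ followed by the injective map $m^{1,3}$. Hence \emph{a unital map $\delta:\HH\to\TT(Q)$ satisfies \eqref{C2} and \eqref{C3} if and only if it is a bialgebra morphism.}

\begin{lem}\label{marking}
Let $\delta(x)=\sum_\T\delta_\T(x)\otimes\T$ be a topological coaction on $\HH$. Put $e_\pi=\delta_{\E_\pi}$, and let $Q_X$ be the image of $e_{\{X\}}$ for $X\neq\emptyset$. Then $\HH$ is commutative and freely generated by $Q$. Moreover $\delta(\HH)\subset\TT(Q)$, $\delta(Q)\subset\TT^c(Q)$, and the coarse component of $\delta(q)$ is $q$ for every $q\in Q$.
\end{lem}

\begin{proof}
Let $x\in\HH_S$ and $y\in\HH_Y$. Evaluate the $(Y,S)$-component of \eqref{C3} on $xy$ and apply $I\otimes\varepsilon\otimes\varepsilon$. The left side gives $xy$, by \eqref{C2} and the counit axiom. The right side gives $m_{Y,S}\Delta_{Y,S}(xy)=yx$. So $\HH$ is commutative.

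By \eqref{C1}, $\delta_\U\delta_\cS$ is the sum of the $\delta_\T$ such that $\U\lhd\T$ and $\T/\U=\cS$. Theorem \ref{ffm}(2) yields
\begin{equation}\label{idem}
e_\pi\delta_\T=\begin{cases}\delta_\T&\text{if }\pi=\cl\T,\\0&\text{otherwise,}\end{cases}
\qquad
\delta_\T e_\pi=\begin{cases}\delta_\T&\text{if }\pi=\cc\T,\\0&\text{otherwise.}\end{cases}
\end{equation}
The $e_\pi$ are thus orthogonal idempotents, and their sum is $I$ by the counit axiom.

Let $C=(X_1,\ldots,X_k)$ be an ordering of $\pi$. By \eqref{C2}, the injective map $m_C$ sends $Q_\pi$ into the image of $e_\pi$. Iterating \eqref{C3} gives
$$m_C\,(e_{\{X_1\}}\otimes\cdots\otimes e_{\{X_k\}})\,\Delta_C=\sum\delta_\T,$$
where the sum is over the $\T$ such that $\Delta_C\T$ is the tensor product of the coarse topologies. These $\T$ satisfy $\cl\T=\pi$, and $\E_\pi$ is the only one with $\cc\T=\pi$. Composing on the right with $e_\pi$ turns the sum into $e_\pi$. Hence the image of $e_\pi$ is $m_C(Q_\pi)$, and $Q$ generates freely. The remaining assertions follow from \eqref{idem}.
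\end{proof}

The \emph{marking of $\delta$} is the pair $(Q,\theta)$, where $Q$ is as in Lemma \ref{marking} and $\theta(q)$ is the part of $\delta(q)$ supported by inflated primes. A bialgebra morphism which commutes with coactions is clearly a marked morphism. We endow $\TT(V)$ with the marking of $\gamma$, whose generators are $\TT^c(V)$. Since \eqref{C1} reads $\gamma\delta=(\delta\otimes I)\delta$, every topological coaction is a marked morphism $\HH\to\TT(Q)$.

\subsection{A universal property}

We shall need the universal property for two different coproducts on the same algebra, so we isolate what the proof uses. Choose a basis in each $V_X$. The topologies decorated by basis elements form a basis of $\TT(V)_X$, whose elements we call \emph{monomials}. We write ${\downarrow_k}$ for the joint of $k$ factors.

\begin{prop}\label{universal}
Let $(\HH,Q,\theta)$ be a marked bialgebra whose underlying algebra is $\TT(V)$, with $Q=\TT^c(V)$. Suppose that its coproduct satisfies, for $x,y$ on nonempty sets,
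\begin{equation}\label{inf}
\rD(x\jn y)=x\otimes y+x'\otimes(x''\jn y)+(x\jn y')\otimes y''.
\end{equation}
Suppose also that each monomial has a weight in $\mathbb N$ such that, for every monomial $x$, the following are combinations of monomials of smaller weight than $x$:
\begin{enumerate}
\item[(a)] ${\downarrow_k}\Delta_C(x)$, if $x\notin J$ and $C$ has $k\ge2$ blocks;
\item[(b)] $s\theta(x)-\pr_P(x)$, if $x\in Q$.
\end{enumerate}
Then, for every marked bialgebra $(\HH',Q',\theta')$ and every morphism of species $f:Q'\to V$, there is a unique marked morphism $g:\HH'\to\HH$ such that $\pr_Vg=f$ on $Q'$.
\end{prop}

\begin{proof}
\emph{First step.} We solve the equation $\rD y=\omega$, following \cite{LR}. Let $\omega\in\bigoplus\HH_S\otimes\HH_Y$, the sum being over the decompositions of $X$ into two nonempty parts, and suppose that $(\rD\otimes I)\omega=(I\otimes\rD)\omega$. Put $\omega_2=\omega$, and obtain $\omega_{k+1}$ from $\omega_k$ by applying $\rD$ to one factor. The result does not depend on the factor, and vanishes for large $k$. Set
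$$h(\omega)=\sum_{k\ge2}(-1)^k{\downarrow_k}\,\omega_k,\qquad b_k=\sum_{i=1}^{k-1}({\downarrow_i}\otimes{\downarrow_{k-i}})\,\omega_k .$$
Iterating \eqref{inf} gives $\rD\,{\downarrow_k}\,\omega_k=b_k+b_{k+1}$. Hence $\rD h(\omega)=b_2=\omega$.

\emph{Second step.} It follows that $E=I-h\rD$ is a projector onto the primitive elements. Its definition gives $x=E(x)+E(x')\jn x''$. By \eqref{inf},
$$E(x\jn y)=\bigl(x-E(x)-E(x')\jn x''\bigr)\jn y-E(x\jn y')\jn y''=-E(x\jn y')\jn y'',$$
so $E(J)=0$ by induction on the cardinality. Thus $E$ maps $M=V\oplus D\oplus P$ onto the primitive elements.

Extend $\theta$ by zero on $D$, and consider
$$\Theta=\pr_V+\pr_D+s\theta:\HH_X\longrightarrow M_X.$$
By (b), for a monomial $x$ the element $\Theta(x)$ is the projection of $x$ on $M$ plus terms of smaller weight. By (a), for a monomial $x\in M$ the element $E(x)$ is $x$ plus terms of smaller weight. So $\Theta E$ is unitriangular on $M_X$. As the weights lie in $\mathbb N$, it is bijective, even in infinite dimension. Therefore $\Theta$ is a bijection from the primitive elements of $\HH_X$ onto $M_X$. Together with the first step, this shows that the system
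$$\rD y=\omega,\qquad\Theta y=u$$
has exactly one solution, for every $\omega$ as above and every $u\in M_X$.

\emph{Last step.} We construct $g$ by induction on $|X|$. On products of at least two generators, $g$ is imposed by multiplicativity, and it commutes with $\Delta$ there by the bialgebra axiom. For $q\in Q'_X$, the requirements on $y=g(q)$ are
\begin{equation}\label{system}
\rD y=(g\otimes g)\rD q,\qquad \Theta y=f(q)+s\,\WW(g)\,\theta'(q).
\end{equation}
Indeed, the three components of the second equation say that $\pr_Vy=f(q)$, that $y\in Q$, and that $\theta y=\WW(g)\theta'(q)$. The right-hand sides involve $g$ only on proper subsets of $X$, because an inflated prime has several classes. By induction, $\omega=(g\otimes g)\rD q$ satisfies the hypothesis of the first step. So \eqref{system} has a unique solution. By uniqueness it is linear in $q$ and compatible with relabellings.
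\end{proof}

\begin{lem}\label{standard}
The marked bialgebra $\TT(V)$ satisfies the hypotheses of Proposition \ref{universal}.
\end{lem}

\begin{proof}
An open set of $\T_1\jn\T_2$ is either an open set of $\T_2$, or the union of the ground set of $\T_2$ with an open set of $\T_1$. This gives \eqref{inf}. Let the weight of $(v;\T)$ be the number of open sets of $\T$. If ${\downarrow_k}\Delta_C\T$ is not zero, it is a joint whose open sets are open in $\T$. This proves (a).

The element $s\theta(v;\T)$ is the sum of the $(v;(\T/\U)[\U_1,\ldots,\U_l])$, where $\U\lhd\T$ has components $\U_1,\ldots,\U_l$ and $\T/\U$ is an inflated prime. If $x\le_\T y$, then $x\le_\U y$ when $x$ and $y$ lie in the same component of $\U$, and $x<_{\T/\U}y$ otherwise. So the open sets of $(\T/\U)[\U_1,\ldots,\U_l]$ are open in $\T$, and the weight drops unless this topology is $\T$. By Lemma \ref{gallai}, this happens for at most one $\U$, and only if $\T$ is of prime type. Conversely, if $\T=\W[\U_1,\ldots,\U_l]$ is of prime type, then $\U_1\cdots\U_l$ is admissible with quotient $\W$. This proves (b).
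\end{proof}

\subsection{The classification}

\begin{thm}\label{classification}
A noncommutative bialgebra has no topological coaction. For a commutative bialgebra $\HH$, the map sending a coaction to its marking is a bijection from the topological coactions on $\HH$ onto the markings of $\HH$. A bialgebra morphism commutes with topological coactions if and only if it is a marked morphism.
\end{thm}

\begin{proof}
The first assertion is part of Lemma \ref{marking}. A coaction with marking $(Q,\theta)$ is a marked morphism $\HH\to\TT(Q)$ whose coarse component is the identity on $Q$. By Proposition \ref{universal} and Lemma \ref{standard}, every marking admits exactly one such morphism $\delta$. This proves injectivity. For surjectivity, we check that $\delta$ is a coaction with marking $(Q,\theta)$.

Being a bialgebra morphism, $\delta$ satisfies \eqref{C2} and \eqref{C3}. The map $(I\otimes\varepsilon)\delta$ is multiplicative, and it fixes $Q$ because a connected group-like topology is coarse. It is therefore the identity. The maps $\gamma\delta$ and $(\delta\otimes I)\delta=\TT(\delta|_Q)\delta$ are marked morphisms $\HH\to\TT(\TT^c(Q))$, both with coarse component $\delta|_Q$ on $Q$. They are equal by uniqueness, which gives \eqref{C1}.

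The coarse component of $\delta$ fixes $Q$ and kills products, so the marking of $\delta$ has the form $(Q,\theta_1)$. Now $\delta$ is a marked morphism both for $\theta$ and for $\theta_1$, whence $\WW(\delta|_Q)\theta=\WW(\delta|_Q)\theta_1$. As $\delta|_Q$ is injective, $\theta=\theta_1$.

Finally, let $g:\HH'\to\HH$ be a marked morphism. Then $\delta g$ and $(g\otimes I)\delta'=\TT(g|_{Q'})\delta'$ are marked morphisms $\HH'\to\TT(Q)$ with the same coarse component on $Q'$, so they coincide.
\end{proof}

In characteristic zero, Leray's theorem in species states that a commutative bialgebra is freely generated by the image of its Eulerian idempotent
$$\log I=\sum_{C=(X_1,\ldots,X_k)}\frac{(-1)^{k-1}}{k}\,m_C\Delta_C,$$
see \cite{AM,AM2}.

\begin{cor}\label{existence}
A bialgebra has a topological coaction if and only if it is a free commutative algebra. In characteristic zero this means that it is commutative. For each subspecies $Q$ of free generators, exactly one coaction with generators $Q$ takes its values in $\HH\otimes\SP$. It is determined by multiplicativity and by the recursion
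\begin{equation}\label{recursion}
\delta(q)=q\otimes\E_{\{X\}}+\sum_{C=(X_1,\ldots,X_k),\ k\ge2}(-1)^k\,{\downarrow_k}\,\delta^{\otimes k}\Delta_C(q),\qquad q\in Q_X,
\end{equation}
where $(x\otimes\T)\jn(y\otimes\T')=xy\otimes(\T\jn\T')$.
\end{cor}

\begin{proof}
The first assertions follow from Theorem \ref{classification}, since one may take $\theta=0$. A coaction with values in $\HH\otimes\SP$ has $\theta=0$. Conversely, let $\theta=0$, and suppose that $\delta$ is series-parallel on the proper subsets of $X$. The right-hand side of \eqref{recursion} is $y=(q;\E_{\{X\}})+h((\delta\otimes\delta)\rD q)$. It is supported by connected series-parallel topologies, so $\Theta y=(q;\E_{\{X\}})$ by Lemma \ref{sp}. Thus $y$ solves \eqref{system}, and $\delta(q)=y$.
\end{proof}

\noindent\textbf{Example.} Let $\HH=\TT$, generated by the connected topologies. By Lemma \ref{sp} and uniqueness, \eqref{recursion} computes $\Gamma$ on $\SP$. On the poset N it differs from $\Gamma$, since it does not produce the term whose second factor is N.

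\section{Two coproducts on extended Boolean functions}

\subsection{Substitution and atoms}

An \emph{extended Boolean function} on $X$, or simply a \emph{function}, is a map $z$ from the subsets of $X$ to $\mathbb R\cup\{\infty\}$ with $z(\emptyset)=0$ and $z(X)<\infty$. Its domain $\Dom z$ consists of the subsets on which it is finite. For $U\subset U'$ in $\Dom z$, the \emph{minor} $z_{U'/U}$ is the function $Y\mapsto z(U\cup Y)-z(U)$ on $U'\setminus U$. The species $\BB$ freely spanned by the functions is a commutative bialgebra for
$$(z_1z_2)(Y)=z_1(Y\cap X_1)+z_2(Y\cap X_2),\qquad\Delta(z)=\sum_{Y\in\Dom z}z_{X/Y}\otimes z_{Y/\emptyset}.$$
These are the formulas of \cite{AA}, with the two tensor factors exchanged to agree with \cite{FFM}. The submodular functions, for which $z(Y\cup Z)+z(Y\cap Z)\le z(Y)+z(Z)$, span $\EGP$. A family of subsets containing $\emptyset$ and $X$ is identified with the function equal to $0$ on the family and to $\infty$ elsewhere. In this way $\TT\subset\EGP\subset\BB$ are inclusions of bialgebras.

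Let $\A$ be a topology with classes $X_1,\ldots,X_k$. A set $Y$ is \emph{$\A$-saturated} if $x\in Y$ and $x<_\A y$ imply $y\in Y$. For functions $z_i$ on the $X_i$, put
$$\A[z_1,\ldots,z_k](Y)=\begin{cases}\sum_iz_i(Y\cap X_i)&\text{if $Y$ is $\A$-saturated,}\\ \infty&\text{otherwise.}\end{cases}$$
This extends the substitution of topologies. It is associative, because $Y$ is $\A[\T_1,\ldots,\T_k]$-saturated exactly when it is $\A$-saturated and each $Y\cap X_i$ is $\T_i$-saturated. An \emph{atom} is a function on a nonempty set which is not a substitution with $k\ge2$.

For $z$ on $X\ne\emptyset$, let $\bar z$ be the function with domain $\{\emptyset,X\}$ such that $\bar z(X)=z(X)$. Functions of this form are called \emph{flat}. They are atoms.

\begin{lem}\label{atoms}
Every function is uniquely of the form $\A[z_1,\ldots,z_k]$, where the $z_i$ are atoms.
\end{lem}

\begin{proof}
Existence follows from associativity. Suppose that $z=\A[z_1,\ldots,z_k]=\cS[w_1,\ldots,w_l]$, with atoms $z_i$ on $X_i$ and $w_j$ on $Y_j$. Let $U$ be the union of the classes of $\A$ strictly above $X_i$, and let $U'=U\cup X_i$. Then $U,U'\in\Dom z$ and
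\begin{equation}\label{minor}
z_i=z_{U'/U}.
\end{equation}
Since $U$ and $U'$ belong to $\Dom z$, they are $\cS$-saturated. So, for $Y\subset X_i$, the set $U\cup Y$ is $\cS$-saturated if and only if $Y$ is $\cS|_{X_i}$-saturated. Consequently $z_i$ is the substitution into $\cS|_{X_i}$ of the minors $(w_j)_{(U'\cap Y_j)/(U\cap Y_j)}$, for those $j$ such that $Y_j$ meets $X_i$. As $z_i$ is an atom, there is only one such $j$. By symmetry $\cl\A=\cl\cS$. The open sets of either topology are the unions of classes which belong to $\Dom z$. Hence $\A=\cS$, and \eqref{minor} determines the atoms.
\end{proof}

From now on $V$ is the span of the atoms. Lemma \ref{atoms} identifies $\BB$ with $\TT(V)$, compatibly with products and substitutions, \emph{but not with $\Delta$}. The decomposition \eqref{types} and the map $s$ are transported to $\BB$. The species $Q=\TT^c(V)$ is spanned by the \emph{connected} functions, those which are not nontrivial products.

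\subsection{The coaction}

\begin{defn}
A topology $\A$ with classes $X_1,\ldots,X_k$ is adapted to $z$ if there are connected functions $z_i$ on $X_i$ such that $z$ and $z_\A=z_1\cdots z_k$ agree on all $\A$-saturated sets. It is maximal for $z$ if, moreover, no adapted topology $\A'$ with $z_{\A'}=z_\A$ has a strictly larger family of open sets.
\end{defn}

The $z_i$ are given by \eqref{minor}, so $z_\A$ is well defined. For $z$ connected we put
$$\theta(z)=\sum_{\W}(z_\W;\W)\in\WW(Q),$$
where $\W$ runs over the inflated primes which are maximal for $z$. This is a marking of $\BB$. Let $\delta$ be the topological coaction given by Theorem \ref{classification}.

Call a family of functions \emph{stable} if it is closed under relabellings, minors, substitutions and $z\mapsto\bar z$. Saturated sets are closed under unions and intersections. Hence the following families are stable: submodular functions; all families of subsets; those closed under unions; those closed under intersections; topologies.

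\begin{prop}\label{iso}
The map $\Phi=\TT(\pr_V)\,\delta:\BB\to\TT(V)$ is an isomorphism of bialgebras, and $\gamma\Phi=(\Phi\otimes I)\delta$. It maps the span of a stable family onto $\TT(V')$, where $V'$ is spanned by the atoms of the family.
\end{prop}

\begin{proof}
We check the hypotheses of Proposition \ref{universal} for $\BB$. The monomials are the functions, and we give $z$ the weight $|\Dom z|$. The domain of $z_1\jn z_2$ consists of the elements of $\Dom z_2$ and of the sets $Y\cup X_2$ with $Y\in\Dom z_1$. Computing the corresponding minors gives \eqref{inf}.

If ${\downarrow_k}\Delta_C(z)$ is not zero, it is the function equal to $z$ on the sets lying between two consecutive tails of $C$, and to $\infty$ elsewhere. It belongs to $J$, so it has a smaller domain than $z$ when $z\notin J$. This is (a).

The term of $s\theta(z)$ indexed by $\W$ is the function $\W[z_1,\ldots,z_k]$, equal to $z$ on the $\W$-saturated sets and to $\infty$ elsewhere. It has smaller weight unless it equals $z$. By Lemmas \ref{gallai} and \ref{atoms}, equality holds for at most one $\W$, and only if $z\in P$. Conversely, let $z=\W[z_1,\ldots,z_k]$ with $\W$ an inflated prime and the $z_i$ connected. Then $\W$ is adapted. It is maximal, since the open sets of any adapted topology with the same classes are unions of classes lying in $\Dom z$, and hence are open in $\W$. This is (b).

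So $\BB$ and $\TT(V)$ have the same universal property. The marked morphism $\Phi$ satisfies $\pr_V\Phi=\pr_V$ on $Q$, and is therefore an isomorphism. It commutes with the coactions by Theorem \ref{classification}. By \eqref{minor}, the span of a stable family is a marked sub-bialgebra with underlying algebra $\TT(V')$. The same argument applies to it, and the resulting isomorphism is the restriction of $\Phi$ by uniqueness.
\end{proof}

We now identify $\delta$ on $\EGP$. A submodular function $z$ is determined by its polyhedron
$$\Pi(z)=\{t\in\mathbb R^X:\ t(X)=z(X),\ t(Y)\le z(Y)\text{ for all }Y\},\qquad t(Y)=\sum_{x\in Y}t_x .$$
Faces are always nonempty. We use the following known facts \cite{AA,FM24,FM26}.
\begin{itemize}
\item[(F1)] Each face $F$ of $\Pi(z)$ is $\Pi(z_F)$ for a submodular function $z_F$. The sets $Y$ such that $t(Y)=z(Y)$ throughout $F$ form a topology $\N_F$, whose classes are the ground sets of the connected factors of $z_F$. The function $z^F$ of the tangent cone at $F$ equals $z$ on $\N_F$ and $\infty$ elsewhere.
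\item[(F2)] One has $m_C\Delta_C(z)=z_F$ if $C\in\lin_{\N_F}$, and $m_C\Delta_C(z)=0$ if there is no such face.
\item[(F3)] The map $\delta_0(z)=\sum_Fz_F\otimes\N_F$ is a topological coaction on $\EGP$, and on $\TT$ it equals $\Gamma$ term by term. This is the main theorem of \cite{FM26}, with the tangent cones translated to the origin.
\end{itemize}

\begin{lem}\label{faces}
The restriction of $\delta$ to $\EGP$ is $\delta_0$.
\end{lem}

\begin{proof}
A set is $\A$-saturated if and only if it lies between two consecutive tails of a linear extension of $\A$. Sufficiency is clear. Conversely, for $Y$ saturated, let $Y^-$ be the union of the classes contained in $Y$, and $Y^+$ the union of those meeting $Y$. Both are open, and the classes inside $Y^+\setminus Y^-$ are pairwise incomparable. So $Y^-$ and $Y^+$ are equal or consecutive tails of some linear extension.

Let $y$ be a product of connected functions on the classes of $\A$, and let $C\in\lin_\A$. Then $m_C\Delta_C(y)=y$. Thus $m_C\Delta_C(z)=y$ if and only if $\Delta_Cz=\Delta_Cy$, that is, if and only if $z$ and $y$ agree between consecutive tails of $C$. Hence $\A$ is adapted to $z$ with $z_\A=y$ exactly when $m_C\Delta_C(z)=y$ for all $C\in\lin_\A$.

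Let $z$ be submodular. By (F1) and (F2), each $\N_F$ is adapted, with $z_{\N_F}=z_F$. If $\A$ is adapted, then $z_\A=z_F$ for some face $F$, and $\lin_\A\subset\lin_{\N_F}$. Taking tails, the open sets of $\A$ are open in $\N_F$. So the maximal topologies for $z$ are the $\N_F$. Moreover, $\N_F$ is coarse if and only if $F=\Pi(z)$ and $z$ is connected. The marking of $\delta_0$ is therefore the restriction of $(Q,\theta)$, and Theorem \ref{classification} applies to the inclusion $\EGP\subset\BB$.
\end{proof}

For $z$ submodular we thus have
\begin{equation}\label{Phi}
\Phi(z)=\sum_F(z_F;\N_F),
\end{equation}
where $F$ runs over the faces such that all the connected factors of $z_F$ are atoms. When the $z_i$ are flat, the polyhedron of $\A[z_1,\ldots,z_k]$ is a translate of the cone $\Pi(\A)$. Its faces are the $\U[z_1,\ldots,z_k]$ with $\U\lhd\A$, and only the group-like $\U$ contributes to \eqref{Phi}. Hence
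\begin{equation}\label{cones}
\Phi(\A[z_1,\ldots,z_k])=(z_1\otimes\cdots\otimes z_k;\A)\qquad\text{for flat }z_1,\ldots,z_k.
\end{equation}

\subsection{The internal coproduct}

For $z$ submodular, let $\beta(z)$ be the sum of the $z^F$ over the minimal faces of $\Pi(z)$. These are the faces which are affine subspaces, that is, for which $z_F$ is a product of flat functions. On polytopes, $\beta$ is the Brion map of \cite{CS}.

\begin{thm}\label{extension}
The bialgebra $\BB$ has an internal coproduct $\widetilde\Gamma$ with the following properties.
\begin{enumerate}
\item Its counit is $1$ on products of flat functions and $0$ on all other functions.
\item It restricts to an internal coproduct on the span of every stable family, in particular on $\EGP$.
\item Its restriction to $\TT$ is $\Gamma$.
\item For $z$ submodular, $(I\otimes\beta)\widetilde\Gamma(z)=\sum_Fz_F\otimes z^F$, the sum being over all the faces of $\Pi(z)$.
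\end{enumerate}
\end{thm}

\begin{proof}
\emph{First step.} We give the decorations a product and a coproduct, a device borrowed from \cite{Fo19,Fo23}. For atoms $u,v$ on disjoint sets, put $u\bullet v=\overline{uv}$ if both are flat, and $u\bullet v=0$ otherwise. This product is commutative and associative. Define $\nu:V_X\to V_X\otimes V_X$ on atoms by
$$\nu(v)=v\otimes v\quad\text{if $v$ is flat},\qquad\nu(v)=v\otimes\bar v+\bar v\otimes v\quad\text{otherwise}.$$
It is coassociative, and its counit $\eta$ is the indicator function of the flat atoms. Both $\nu$ and $\eta$ are multiplicative for $\bullet$. This is clear on two flat atoms. If one atom is not flat, both sides vanish, because each term of its coproduct has a factor which is not flat.

\emph{Second step.} Extend $\nu$ and $\eta$ to the tensor products $V_\pi$, and write $\nu(v)=v_{(1)}\otimes v_{(2)}$. For $\U\lhd\T$, let $\mu_\U:V_{\cl\T}\to V_{\cc\U}$ be the $\bullet$-product of the decorations inside each component of $\U$. On a component with one class it is the identity. The map $\mu_\U$ is a coalgebra morphism. Put
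$$\widehat\Gamma(v;\T)=\sum_{\U\lhd\T}(v_{(1)};\U)\otimes(\mu_\U v_{(2)};\T/\U).$$
This map is multiplicative. For $\U'\lhd\U\lhd\T$ we have $\mu_{\U/\U'}\mu_{\U'}=\mu_\U$, by Theorem \ref{ffm}(1). By Theorem \ref{ffm}(3), both iterates of $\widehat\Gamma$ send $(v;\T)$ to
$$\sum_{\U'\lhd\U\lhd\T}(v_{(1)};\U')\otimes(\mu_{\U'}v_{(2)};\U/\U')\otimes(\mu_\U v_{(3)};\T/\U).$$
By Theorem \ref{ffm}(2), the multiplicative form $(v;\T)\mapsto\eta(v)\varepsilon(\T)$ is a two-sided counit. Finally, each side of \eqref{C3} for $\widehat\Gamma$ is obtained from the same side for $\Gamma$ by decorating every term $\U\otimes\cS_1\otimes\cS_2$ with $v_{(1)}$ on $\U$ and with $\mu_\U v_{(2)}$ on $\cS_1\otimes\cS_2$. So $\widehat\Gamma$ is an internal coproduct on $\TT(V)$. By Proposition \ref{iso},
$$\widetilde\Gamma=(\Phi^{-1}\otimes\Phi^{-1})\,\widehat\Gamma\,\Phi$$
is an internal coproduct on $\BB$.

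\emph{Last step.} For $z$ connected, $\Phi(z)$ is supported by connected topologies and has coarse component $\pr_V(z)$. So the counit of $z$ is $\eta(\pr_Vz)$, which proves (1). The span $V'$ of the atoms of a stable family is closed under $\bullet$ and $\nu$, so (2) follows from Proposition \ref{iso}. Assertion (3) follows from \eqref{cones}.

For (4), let $b:V\to V$ fix the flat atoms and kill the others. By \eqref{Phi} and \eqref{cones}, $\Phi\beta=\TT(b)\Phi$ on $\EGP$. Call $y(Y)$ the \emph{total value} of a function $y$ on $Y$. For a monomial $(v;\T)$, the element $(I\otimes\TT(b))\widehat\Gamma(v;\T)$ is obtained from $\gamma(v;\T)$ as follows: each class $B$ of $\T/\U$ is decorated by the flat function whose total value is the sum of those of the decorations of $(v;\U)$ inside $B$. Apply this to
$$\gamma\Phi(z)=\sum_F\Phi(z_F)\otimes\N_F.$$
Let $z_1,\ldots,z_k$ be the connected factors of $z_F$. By \eqref{Phi}, in each term of $\Phi(z_i)$ the total values of the decorations add up to that of $z_i$. So $\N_F$ receives the decorations $\bar z_1,\ldots,\bar z_k$. By \eqref{cones} the result is $\Phi(\N_F[\bar z_1,\ldots,\bar z_k])=\Phi(z^F)$.
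\end{proof}

Forgetting the labels as in \cite[Section 4]{FFM}, every stable family yields two commutative bialgebras in cointeraction on the span of its isomorphism classes.

\medskip
\noindent\textbf{Example.} Let $r$ be the function on $\{1,2\}$ equal to $1$ on the nonempty subsets. It is an atom, and $\Pi(r)$ is a segment. Denote its endpoints by $a_1,a_2$ and its tangent half-lines there by $c_1,c_2$. The line which contains it is $\bar r$. Then $\Phi(r-c_1-c_2)$ is the coarse topology decorated by $r$, and
$$\widetilde\Gamma(r)=a_1\otimes c_1+a_2\otimes c_2+r\otimes\bar r+\bar r\otimes(r-c_1-c_2).$$
The first three terms are those of \cite{FM26}. The last one restores the counit axiom on the left.

\subsection{Signs}

The signs and the unbounded polyhedra in this example are both necessary.

\begin{prop}\label{nogo}
\begin{enumerate}
\item Let $K=\mathbb R$. An internal coproduct on $\EGP$ or on $\BB$ for which the functions on one point are group-like has a negative coefficient in the basis of functions.
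\item The sub-bialgebra spanned by the rank functions of matroids has no internal coproduct. The sub-bialgebra spanned by the finite submodular functions has none for which the functions on one point are group-like.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma'$ be such a coproduct, with counit $\varepsilon'$. The function $r$ is the rank function of a matroid, and $m\Delta_{1,2}(r)$ and $m\Delta_{2,1}(r)$ are the two distinct endpoints of its segment.

(1) By the counit axiom, some $u\otimes r$ occurs in $\Gamma'(r)$. By \eqref{C3},
$$(I\otimes\Delta_{1,2})\Gamma'(r)=m\Delta_{1,2}(r)\otimes\Delta_{1,2}(r).$$
If all coefficients are nonnegative, the term $u\otimes\Delta_{1,2}(r)$ cannot cancel, so $u=m\Delta_{1,2}(r)$. Likewise $u=m\Delta_{2,1}(r)$, a contradiction.

(2) Applying $I\otimes\varepsilon'\otimes\varepsilon'$ to \eqref{C3} gives $m\Delta_{S,Y}=\bigl(I\otimes(\varepsilon'\otimes\varepsilon')\Delta_{S,Y}\bigr)\Gamma'$. We therefore reach a contradiction by showing that $(\varepsilon'\otimes\varepsilon')\Delta_{1,2}=(\varepsilon'\otimes\varepsilon')\Delta_{2,1}$. For a matroid of rank $j$ on $\{1,2\}$, each of the two coproducts consists of $j$ coloops and $2-j$ loops, and $\varepsilon'$ is invariant under relabelling. For finite submodular functions with group-like points, both forms are identically $1$ on the basis.
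\end{proof}

For coactions, on the contrary, nonnegativity is possible, and it selects a single member of the family of Theorem \ref{classification}.

\begin{prop}
Let $K=\mathbb R$. The only topological coaction with nonnegative coefficients on $\TT$ is $\Gamma$, and the only one on $\EGP$ is $\delta_0$.
\end{prop}

\begin{proof}
Let $\delta_1$ be such a coaction. We prove $\delta_1(z)=\delta_0(z)$ by induction on $|X|$. By \eqref{C2} we may assume $z$ connected. Write $\delta_1(z)=\sum_uu\otimes q_u$ and $\delta_0(z)=\sum_uu\otimes\cS_u$, where $u$ runs over the basis. Fix $u$, and put $q=q_u$ and $\cS=\cS_u$. By Lemma \ref{marking}, $\cS$ is zero or a connected topology. By \eqref{C1}, \eqref{C3} and induction, $\varepsilon(q)=\varepsilon(\cS)$ and $\rD q=\rD\cS$.

If $\cS$ is zero or coarse, then $\rD q=0$. Nonnegativity makes $q$ a multiple of the coarse topology, and $q=\cS$. Otherwise $\varepsilon(q)=0$, so a topology $\cR$ occurring in $q$ is not coarse. By nonnegativity, each proper nonempty open set $Y$ of $\cR$ is open in $\cS$, and the two topologies agree on $Y$ and on $X\setminus Y$.

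Suppose that $\cR\ne\cS$. Then there are $x,y$ with $x\le_\cR y$ and $x\not\le_\cS y$. Every $Y$ as above must contain $y$ and not $x$. So the classes $B$ of $x$ and $B'$ of $y$ are the least and the greatest class of $\cR$, and they are distinct. The two topologies agree on $X\setminus B$ and on $X\setminus B'$. An element $w\notin B\cup B'$ would give $x\le_\cS w\le_\cS y$. Hence $X=B\sqcup B'$, and these are the two classes of $\cS$. Since $B'$ is open and $\cS$ is connected, $x\le_\cS y$, which is again a contradiction. So $q$ is a multiple of $\cS$, and $\rD q=\rD\cS\ne0$ gives $q=\cS$.
\end{proof}

\section{A section of the linear extension morphism}

The species $\SC$ of set compositions is a commutative bialgebra for the quasi-shuffle product and deconcatenation. It has an internal coproduct $\rho$, whose counit $\varepsilon$ is $1$ on $(X)$ and $0$ on the other set compositions of $X$. By \cite[Section 5]{FFM}, the map $L(\T)=\sum_{C\in\lin_\T}C$ is a surjection $\TT\to\SC$ preserving the products, both coproducts and the counits.

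\begin{thm}\label{section}
Suppose that $K$ has characteristic zero, and let $\HH$ be a commutative bialgebra with an internal coproduct. Then there is a bialgebra morphism $\psi:\HH\to\SP\subset\TT$ which preserves the internal coproducts and their counits. For $\HH=\SC$, it is a section of $L$. In positive characteristic, $L$ has no section preserving the products and the internal coproducts.
\end{thm}

\begin{proof}
\emph{First step.} Let $\Gamma'$ be the internal coproduct of $\HH$ and $\varepsilon'$ its counit. Let $Q$ be the image of $\log I$, let $\delta$ be given by \eqref{recursion}, and put $\psi=(\varepsilon'\otimes I)\delta$. By \eqref{C2} and \eqref{C3}, $\psi$ is a bialgebra morphism, and $\varepsilon\psi=\varepsilon'$.

Let $\chi=(\chi_Y)$ be a unital multiplicative family of linear forms on the spaces $\HH_Y$, not required to be invariant under relabelling. The maps $f_\chi=(\chi\otimes I)\Gamma'$ commute with the product and with $\Delta$. They commute with $\log I$, so they preserve $Q$. By \eqref{recursion} and induction, $\delta f_\chi=(f_\chi\otimes I)\delta$. Applying $\varepsilon'\otimes I$, we get
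$$(\chi\otimes\psi)\Gamma'=(\chi\otimes I)\delta .$$
The forms $\chi_X$ separate the points of $\HH_X=\bigoplus_\pi Q_\pi$. Indeed, given $\pi$, we may choose $\chi$ freely on the $Q_B$ with $B\in\pi$, and zero on all other generators. Hence $(I\otimes\psi)\Gamma'=\delta$, and \eqref{C1} gives
$$(\psi\otimes\psi)\Gamma'=(\varepsilon'\otimes I\otimes I)(\delta\otimes I)\delta=\Gamma\psi .$$

\emph{Second step.} For $\HH=\SC$, the map $L\psi$ preserves $\Delta$ and $\varepsilon$. The coefficient of $C=(X_1,\ldots,X_k)$ in an element $x$ is $\varepsilon^{\otimes k}\Delta_C(x)$. Therefore $L\psi=I$.

\emph{Last step.} Let $\psi$ be a section in characteristic $p>0$, and let $|X|=p$. The element $\psi((X))$ is group-like for $\Gamma$. The coalgebra $\TT_X$ is graded by $|\cl\T|-|\cc\T|$, so its group-like elements have degree zero and are the $\E_\pi$. Since $L\psi((X))=(X)$, the topology $\psi((X))$ is coarse.

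Let $\kappa(x)$ be the coefficient of the coarse topology in $\psi(x)$. This form is invariant under the permutations of $X$. It vanishes on the product of the $p$ singletons, which is the sum of all the set compositions of $X$. A cyclic group of order $p$ acts freely on the set compositions other than $(X)$. Hence $0=\kappa((X))=1$, which is absurd.
\end{proof}

\noindent\textbf{Example.} On $X=\{1,2\}$, let $\T_{12}$ and $\T_{21}$ be the chains $1<2$ and $2<1$. Then
$$\psi\bigl((\{1\},\{2\})\bigr)=\tfrac12\bigl(\T_{12}-\T_{21}+\E_{\{\{1\},\{2\}\}}-\E_{\{X\}}\bigr).$$

In the language of \cite[Section 6]{FFM}, composing characters with $\psi$ sends separative quasi-ormoulds of constant type to symmetrel moulds. This map preserves both the product and the composition, and it is a left inverse of quasi-posetization.

\section{Outlook}

Theorem \ref{classification} describes all topological coactions, but we have no such description of internal coproducts. Theorem \ref{extension} gives a sufficient condition for their existence, and Proposition \ref{nogo} shows that some condition is needed: matroids have a topological coaction and no internal coproduct. We do not claim that $\widetilde\Gamma$ is unique.

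The definition of $\widetilde\Gamma$ involves the inverse of the face sum \eqref{Phi}. A cancellation-free formula for this inverse, in the spirit of the antipode formula of \cite{AA}, would give a direct polyhedral expression for the internal coproduct of $\EGP$. We leave this question open.

\end{document}
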